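\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[totalwidth=16cm,totalheight=22cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\dr}{\partial}
\newcommand{\Ub}{\overline{U}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}

\title[Renormalized volume and convex core volume]{A nearly optimal comparison between the renormalized volume and the volume of the convex core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a quasifuchsian manifold, or more generally a convex co-compact hyperbolic
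3-manifold with incompressible boundary, and let $L$ be the length of its bending lamination.
We prove that its renormalized volume and the volume of its convex core satisfy
$V_R\leq V_C-0.3725\,L$. The coefficient known so far was $1/4$, and we show that in every
genus it cannot exceed $3/8=0.375$. We also prove that $L\leq 4\pi|\chi(\dr M)|$, which lowers
the additive constant between the two volumes.
\end{abstract}

\maketitle

\section{Results}

\subsection{Notations}

Throughout, $M$ is an oriented convex co-compact hyperbolic 3-manifold whose boundary at
infinity $\dr M$ is non-empty and incompressible. The main examples are the quasifuchsian
manifolds $S\times\R$, where $S$ is a closed oriented surface of genus at least $2$.
We write $C(M)$ for the convex core, $V_C(M)$ for its volume, and $L(M)$ for the length of the
measured bending lamination of $\dr C(M)$ in the induced metric.

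The renormalized volume $V_R(M)$ is normalized so that it vanishes on Fuchsian manifolds.
The convention of the revised version of \cite{Sch} adds $\frac{\pi\log 2}{2}|\chi(\dr M)|$ to it.

\subsection{Comparing the two volumes}

Schlenker \cite[Theorem 1.1]{Sch} proved for quasifuchsian manifolds that
\begin{equation}\label{eq:schlenker}
V_R(M)\leq V_C(M)-\tfrac14L(M)\leq V_R(M)+C_g~,
\end{equation}
where $C_g$ depends only on the genus. Bridgeman and Canary \cite{BC} extended this to convex
co-compact manifolds, and Bridgeman, Brock and Bromberg \cite{BBB} added the lower bound
$V_R\geq V_C-L/2$. Bridgeman and Bromberg \cite{BB1,BB2} estimated the defect in the first
inequality of \eqref{eq:schlenker} in terms of the Schwarzian derivative. To our knowledge the
coefficient $1/4$ has not been improved. Our main result replaces it by $0.3725$.

\begin{theorem}\label{tm:main}
Every convex co-compact hyperbolic 3-manifold $M$ with incompressible boundary satisfies
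$$ V_R(M)\leq V_C(M)-0.3725\,L(M)~. $$
\end{theorem}

\subsection{The best coefficient}

The next statement shows that this coefficient is within $0.7\%$ of the optimal one.

\begin{theorem}\label{tm:range}
Fix the surface $S$. As $M$ ranges over the quasifuchsian structures on $S\times\R$ which are
not Fuchsian,
$$ 0.3725\leq\inf\frac{V_C(M)-V_R(M)}{L(M)}\leq\frac38~,\qquad
\sup\frac{V_C(M)-V_R(M)}{L(M)}=\frac12~. $$
\end{theorem}

We conjecture that the infimum is $3/8$, that is, that $V_R\leq V_C-\frac38L$ always holds.
We have not been able to prove this. Remark \ref{rk:gap} locates the step at which our argument
loses the remaining $0.0025$.

\subsection{The length of the bending lamination}

The constant $C_g$ in \eqref{eq:schlenker} comes from an upper bound on $L(M)$. The first such
bound is due to Bridgeman \cite{Br}. The best one we know of is $L(M)\leq6\pi|\chi(\dr M)|$, see
\cite{BC,BBB}. Inserted in the argument of \cite{Sch} it gives
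$V_C-V_R\leq(\frac{3\pi}2+\pi\log2)|\chi(\dr M)|$, with a coefficient close to $6.89$.
Both bounds can be lowered.

\begin{theorem}\label{tm:length}
If $M$ is as in Theorem \ref{tm:main}, then
$$ L(M)\leq4\pi|\chi(\dr M)|~,\qquad
V_C(M)-\tfrac14L(M)\leq V_R(M)+\frac{\pi\log3}{2}|\chi(\dr M)|~. $$
In particular $V_C(M)-V_R(M)\leq4.87\,|\chi(\dr M)|$.
\end{theorem}

\subsection{The method}

The defect in the first inequality of \eqref{eq:schlenker} is a difference of $W$-volumes, between
Thurston's metric and the hyperbolic metric at infinity. This is the starting point of
\cite{Sch,BB1}. By the Polyakov formula, the defect is the minimum of a convex functional, so
convex duality turns any suitable vector field into a lower bound for it (Section \ref{sc:red}).

We build the vector field from the solution $U$ of $(2-\Delta)U=l$ on the boundary of the convex
core, where $l$ is the bending lamination. The key estimate is that $U\leq1$
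(Proposition \ref{pr:area}). In the spirit of the classical area theorem, it expresses that a
component of the domain of discontinuity has visual area at most $4\pi$.
The function $U$ is closely related to Riera's formula \cite{Ri} for the Weil-Petersson gradient
of length functions. The unfolding to an annular cover in Section \ref{ssc:annulus} is modelled on
Wolpert's study of their Hessians \cite{Wo}.

\section{Reduction to a grafted surface}\label{sc:red}

Here $\Delta=\dv\circ\nabla$, which is non-negative at minima.

\subsection{Thurston's metric}

We recall some standard facts, see \cite{KT,KP} and \cite[Section 4]{Du}. Let $\cP(S)$ be the
space of marked complex projective structures on $S$. By Thurston's theorem, grafting is a
homeomorphism onto $\cP(S)$ from the space of pairs $(m,l)$, where $m$ is a point of
Teichm\"uller space and $l$ is a measured lamination. If $Z\in\cP(S)$ corresponds to $(m,l)$, we
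call $L(Z)$ the length of $l$ for $m$. If $Z$ is a component of $\dr M$, then $m$ and $l$ are the
induced metric and the bending lamination of the component of $\dr C(M)$ facing it.

A projective structure $Z$ carries two conformal metrics, the hyperbolic metric $h$ and Thurston's
metric $\tau=e^{2u}h$. The function $u$ is $C^{1,1}$, and it depends continuously on $Z$ in the
uniform topology. The curvature $K_\tau$ lies in $[-1,0]$ almost everywhere. We set
$$ D(Z)=\int_S\left(2u-|\nabla u|_h^2\right)da_h~. $$
The function $\Delta_hu=-1-K_\tau e^{2u}$ is bounded, locally uniformly in $Z$. By the $W^{2,p}$
estimates, $u$ therefore depends continuously on $Z$ in the $C^1$ topology. So $D$, like $L$, is
continuous on $\cP(S)$.

\subsection{The difference between the two volumes}

We use the following properties of the $W$-volume, see \cite{KS,Sch,BBB,BB1}. If $N\subset M$ is
compact and convex, with smooth boundary, then $W(N)=V(N)-\frac14\int_{\dr N}Hda$, where $H$ is the
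sum of the principal curvatures. This extends continuously, for the Hausdorff topology, to all
compact convex subsets. The $r$-neighborhood $N_r$ of $N$ satisfies
$W(N_r)=W(N)+\pi r|\chi(\dr M)|$. The metric at infinity of $N$ is $\lim4e^{-2r}I_r$, where $I_r$ is
the induced metric on $\dr N_r$. For the convex core this metric is $\tau$, and
$W(C(M))=V_C(M)-L(M)/4$.

If $g$ is a smooth conformal metric on $\dr M$ and $r$ is large, the Epstein surface of $e^{2r}g$
bounds a convex set $N$ with metric at infinity $e^{2r}g$. One sets $W(g)=W(N)-\pi r|\chi(\dr M)|$
and $V_R(M)=W(h)$. The Polyakov formula, see \cite[Theorem 2.8]{BB2}, states that for smooth $w$
\begin{equation}\label{eq:polyakov}
W(e^{2w}h)-W(h)=\frac14\int_{\dr M}\left(2w-|\nabla w|^2_h\right)da_h~.
\end{equation}

\begin{lemma}\label{lm:diff}
Let $Z_1,\dots,Z_n$ be the components of $\dr M$ with their projective structures. Then
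$$ V_C(M)-V_R(M)=\frac14\sum_{i=1}^n\big(L(Z_i)+D(Z_i)\big)~. $$
\end{lemma}

\begin{proof}
Choose smooth functions $u_k$, bounded in $C^2$, which converge to $u$ in $C^1$. The shape operator
of an Epstein surface depends on the $2$-jet of the metric. So there is an $r$, independent of $k$,
such that the Epstein surface of $e^{2r+2u_k}h$ bounds a convex set $N^k$. The Epstein map
itself depends only on the $1$-jet, so $N^k$ converges to the $r$-neighborhood of $C(M)$.
Hence $W(e^{2u_k}h)\to W(C(M))=V_C(M)-L(M)/4$. Now take the limit in \eqref{eq:polyakov}.
\end{proof}

Let $\cP_0(S)\subset\cP(S)$ be the set of projective structures which occur on the upper boundary of
a quasifuchsian manifold. It is open, by invariance of domain. Each $Z_i$ belongs to such a set,
since $\dr M$ is incompressible and its surface subgroups are therefore quasifuchsian.
Weighted simple closed curves are dense among measured laminations, and $D,L$ are continuous.
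So a non-strict inequality between $D$ and $L$ holds on $\cP_0(S)$ as soon as it holds
when the lamination is a weighted simple closed curve.

\emph{From now on $Z$ corresponds to $(m,\theta\gamma)$, where $\gamma$ is a simple closed geodesic
of length $\ell$ for $m$ and $\theta>0$.} We write $D=D(Z)$, $L=L(Z)=\theta\ell$ and
$A=2\pi|\chi(S)|$.

\subsection{A convex functional}

Let $S'$ be the hyperbolic surface with geodesic boundary obtained by cutting $(S,m)$ along
$\gamma$. The surface $(Z,\tau)$ is the union of $S'$, of area $A$, and of the flat cylinder
$$ F=\{(x,y)~|~x\in\R/\ell{\mathbb Z},\ |y|\leq\theta/2\}~, $$
of area $L$. In this subsection all gradients and integrals are taken with respect to $\tau$.
For a Lipschitz function $w$ on $Z$, let
$$ J(w)=\int_Z|\nabla w|^2+\int_{S'}\left(2w+e^{-2w}-1\right)+\int_Fe^{-2w}~. $$
Note that the three integrands are non-negative.

\begin{lemma}\label{lm:min}
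$D=J(u)=\min J$.
\end{lemma}

\begin{proof}
The metric $e^{-2u}\tau$ has curvature $-1$, so $\Delta u={\bf 1}_{S'}-e^{-2u}$. This is the
Euler-Lagrange equation of the convex functional $J$, so $u$ is a minimizer. Integrating the
equation against $1$ and against $u$ gives
$$ \int_Ze^{-2u}=A~,\qquad\int_Z|\nabla u|^2=\int_Zue^{-2u}-\int_{S'}u~. $$
Therefore $D=\int_Z(2ue^{-2u}-|\nabla u|^2)=\int_Z|\nabla u|^2+2\int_{S'}u=J(u)$.
\end{proof}

\begin{lemma}\label{lm:dual}
Let $X$ be a vector field on $Z$ which is smooth on $S'$ and on $F$, up to the boundary, and whose
normal component is continuous across $\dr F$. Suppose that $\rho={\bf 1}_{S'}-\dv X$ is positive. Then
$$ D\geq-\int_Z\left(\rho\log\rho+|X|^2\right)~. $$
\end{lemma}

\begin{proof}
We have $|\nabla u|^2\geq2\langle X,\nabla u\rangle-|X|^2$, and
$\int_Z\langle X,\nabla u\rangle=-\int_Zu\dv X$. Thus
$$ J(u)\geq\int_Z\left(2\rho u+e^{-2u}-|X|^2\right)-A~. $$
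To conclude, note that $2\rho u+e^{-2u}\geq\rho-\rho\log\rho$ pointwise, and that $\int_Z\rho=A$.
\end{proof}

\section{The potential of the bending lamination}\label{sc:pot}

In this section gradients and integrals on $S$ are taken with respect to $m$. The lifts of $\gamma$
to $\HH^2$ are called \emph{leaves}, and the components of their complement are called \emph{plaques}.

\subsection{Definition}

For $r\geq0$ let $\delta\in(0,\pi/2]$ be given by $\cot\delta=\sinh r$, and set
$$ \sigma(r)=1-\delta\cot\delta~. $$
Since $d\delta/dr=-\sech r$, we have $\sigma'=\tanh r-\delta\cosh r$, and so
\begin{equation}\label{eq:sigma}
\sigma''-\sigma=\sigma-\sigma'\tanh r=\sech^2r~,\qquad\sigma(0)=1~,\qquad\sigma'(0)=-\pi/2~.
\end{equation}
The function $\sigma$ is positive, and it is $O(e^{-2r})$ together with its derivatives.
We will need two integrals:
\begin{equation}\label{eq:int}
\int_{\R}\frac{d\xi}{(\cosh r\cosh\xi+\sinh r)^2}=2\sigma(r)~,\qquad
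\int_0^\infty\sigma(r)\sech^3r\,dr=\frac\pi8~.
\end{equation}
The first is obtained by differentiating in $\delta$ the classical identity
$\int_\R(\cosh\xi+\cos\delta)^{-1}d\xi=2\delta/\sin\delta$. The second is equal to
$\int_0^{\pi/2}(\sin^2\delta-\delta\sin\delta\cos\delta)d\delta$.

The number of leaves within distance $r$ of a point is $O(e^r)$, so we can define on $\HH^2$
$$ U(z)=\frac\theta\pi\sum_{\alpha}\sigma(d(z,\alpha))~, $$
where $\alpha$ runs over the leaves. This descends to a positive continuous function on $S$, which
is smooth on $S'$ up to the boundary. By \eqref{eq:sigma}, $\Delta U=2U$ on $S'$.

Let $x$ be the arclength along $\gamma$, and let $U_n^\pm$ be the derivatives of $U$ along a unit
normal $n$ to $\gamma$, taken on the side $\pm n$. By \eqref{eq:sigma} again, there is a smooth
function $Y$ on $\gamma$ such that
\begin{equation}\label{eq:jump}
U_n^\pm=Y\mp\theta/2~.
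\end{equation}

Finally let $\psi=\Hess U-Um$. Given a leaf $\alpha$, identify $\HH^2$ with the strip
$|{\rm Im}\,\zeta_\alpha|<\pi/2$ so that $\alpha$ is the real axis. By \eqref{eq:sigma}, the term of
$U$ indexed by $\alpha$ contributes $-\frac\theta\pi\re(d\zeta_\alpha^2)$ to $\psi$, on both sides
of $\alpha$. Hence $\psi$ is the real part of a holomorphic quadratic differential on the whole of
$(S,m)$. In particular it is smooth across $\gamma$, traceless and divergence-free.
We denote its eigenvalues by $\pm|\psi|$. Since $\gamma$ is a geodesic, we have along $\gamma$
\begin{equation}\label{eq:psinn}
\psi(n,n)=-\psi(\dr_x,\dr_x)=U-U_{xx}~.
\end{equation}

\subsection{An area estimate}

The following proposition is the only place where we use that the developing map is injective.

\begin{prop}\label{pr:area}
If $Z\in\cP_0(S)$, then $U\leq1$ on $S$.
\end{prop}

\begin{proof}
The developing map identifies the universal cover of $Z$ with a simply connected domain
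$\Omega\subset\dr_\infty\HH^3$. Let $p:\HH^2\to\HH^3$ be the bending map, which parameterizes the
component of the boundary of the convex hull facing $\Omega$. It is $1$-Lipschitz, and it is
isometric on each plaque. By continuity it suffices to bound $U$ at a point $z_0$ of a plaque $T_0$.
We write $|\cdot|$ for the visual area seen from $p(z_0)$, so that the sphere has area $4\pi$.

The nearest point retraction divides $\Omega$ into a piece $\Omega_T$ over each plaque $T$ and a
lune $\Lambda_\alpha$ over each leaf $\alpha$. The plane containing $p(T)$ bounds a round disk $B_T$
with $\Omega_T\subset B_T\subset\Omega$. The complement of $\Omega_T$ in $B_T$ is a disjoint union of
hyperbolic half-planes of $B_T$, one for each leaf in $\dr T$.

Let $\alpha$ be a leaf. Call $T^-$ and $T^+$ the two adjacent plaques, with $T^-$ on the side of
$z_0$. Choose an upper half-space model in which $p(\alpha)$ joins $0$ to $\infty$, and write
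$[a,b]$ for the sector $\{a\leq\arg z\leq b\}$. We can arrange that, up to their boundaries,
$$ B_{T^-}=[-\pi/2,\pi/2]~,\qquad\Lambda_\alpha=[0,\theta]~,\qquad
B_{T^+}=[\theta-\pi/2,\theta+\pi/2]~. $$
Set $H_\alpha^-=[0,\pi/2]$ and $H^+_\alpha=[\theta,\theta+\pi/2]$. Then $H_\alpha^-$ is the
half-plane of $B_{T^-}\setminus\Omega_{T^-}$ attached to $\alpha$, and $H^+_\alpha$ is the half of
$B_{T^+}$ which contains $\Omega_{T^+}$. The sector $K_\alpha=[\pi/2,\pi/2+\theta]$ satisfies
\begin{equation}\label{eq:sector}
|K_\alpha|=|\Lambda_\alpha|+|H_\alpha^+|-|H_\alpha^-|~.
\end{equation}

The ray $\arg z=0$ cuts $\Omega$ into two components. Let $\Omega_\alpha$ be the one which contains
the interior of $\Lambda_\alpha$. The interior of $H_\alpha^-$ is a connected subset of $\Omega$ which
avoids the ray and meets $\Lambda_\alpha$, so it lies in $\Omega_\alpha$. Therefore
$$ e(\alpha):=|\Omega_\alpha|-|H_\alpha^-|\geq0~. $$
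With $\beta$ running over the leaves of $\dr T^+$ other than $\alpha$, we have
$$ |\Omega_\alpha|=|\Lambda_\alpha|+|\Omega_{T^+}|+\sum_\beta|\Omega_\beta|~,\qquad
|\Omega_{T^+}|=|H^+_\alpha|-\sum_\beta|H^-_\beta|~. $$
Together with \eqref{eq:sector} this gives $e(\alpha)=|K_\alpha|+\sum_\beta e(\beta)$. In the same
way $|\Omega|=|B_{T_0}|+\sum_{\alpha\subset\dr T_0}e(\alpha)$. Moreover $|B_{T_0}|=2\pi$, because
$p(z_0)$ lies on the plane bounding $B_{T_0}$. Iterating, and using that $e\geq0$, we find that
\begin{equation}\label{eq:area}
2\pi+\sum_\alpha|K_\alpha|\leq|\Omega|\leq4\pi~,
\end{equation}
where the sum is now over all the leaves.

It remains to bound $|K_\alpha|$ from below. Let $r=d(p(z_0),p(\alpha))$, so that
$r\leq d(z_0,\alpha)$. After a dilation, $p(z_0)$ is the point at height $\sech r$ above a complex
number $z_1$ with $|z_1|=\tanh r$. In the coordinate $z=e^{\xi+i\varphi}$, the visual metric is
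$$ \frac{2\sech r\,|dz|}{|z|^2+1-2\re(z\bar z_1)}\geq
\frac{|d\xi+id\varphi|}{\cosh r\cosh\xi+\sinh r}\geq
\frac{|d\xi+id\varphi|}{\cosh d(z_0,\alpha)\cosh\xi+\sinh d(z_0,\alpha)}~. $$
As $K_\alpha$ is a sector of angle $\theta$, \eqref{eq:int} shows that
$|K_\alpha|\geq2\theta\sigma(d(z_0,\alpha))$. So \eqref{eq:area} yields $2\pi+2\pi U(z_0)\leq4\pi$.
\end{proof}

\subsection{Integral identities}

We introduce four integrals along $\gamma$:
$$ E=\theta\int_\gamma U~,\qquad N=\theta\int_\gamma U^2~,\qquad N_1=\theta\int_\gamma U_x^2~,\qquad
R=\int_\gamma\int_{-\theta/2}^{\theta/2}(Y(x)-y)^2\,dy\,dx~. $$

\begin{lemma}\label{lm:id}
The following identities hold.
\begin{align}
\int_S2U&=L~,\label{eq:i1}\\
\int_S|\nabla U|^2+2U^2&=E~,\label{eq:i2}\\
\int_S2U|\nabla U|^2+2U^3&=N~,\label{eq:i3}\\
\int_S4U|\nabla U|^2+2\psi(\nabla U,\nabla U)&=N_1+3R~,\label{eq:i4}\\
\int_S\psi(\nabla U,\nabla U)+2U|\psi|^2&=N+N_1~.\label{eq:i5}
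\end{align}
\end{lemma}

\begin{proof}
A vector field $V$ on $S'$ satisfies $\int_{S'}\dv V=\int_\gamma(V_n^--V_n^+)$. We apply this
in turn to
$$ \nabla U~,\qquad U\nabla U~,\qquad U^2\nabla U~,\qquad|\nabla U|^2\nabla U~,\qquad U\psi(\nabla U)~. $$
Since $\Hess U=Um+\psi$ and $\dv\psi=0$, their divergences are the five integrands on the left.
By \eqref{eq:jump}, the first three boundary terms are $L$, $E$ and $N$. For the fourth field,
$$ V_n^--V_n^+=\theta U_x^2+(Y+\theta/2)^3-(Y-\theta/2)^3
=\theta U_x^2+3\int_{-\theta/2}^{\theta/2}(Y-y)^2dy~. $$
For the fifth, $U$, $U_x$ and $\psi$ are continuous across $\gamma$. So
$V_n^--V_n^+=\theta U(U-U_{xx})$ by \eqref{eq:psinn}, and this integrates to $N+N_1$.
\end{proof}

\subsection{Two inequalities from the annular cover}\label{ssc:annulus}

Let $\cA=\HH^2/\langle\gamma\rangle$ be the annular cover of $S$ associated to $\gamma$. In Fermi
coordinates its metric is $dr^2+\cosh^2r\,dx^2$, with $r\in\R$. Unfolding the sum which defines $U$
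shows that, for any continuous function $f$ on $S$,
\begin{equation}\label{eq:unfold}
\int_SUf=\frac\theta\pi\int_\cA\sigma(|r|)f~.
\end{equation}

\begin{lemma}\label{lm:R}
$\displaystyle R\leq N-\frac43\int_SU^3$.
\end{lemma}

\begin{proof}
Use on $\cA$ the conformal coordinate $\zeta=x+it$, where $dt=\sech r\,dr$ and $t=0$ on $\gamma$.
Write $\psi=\re(q(\zeta)d\zeta^2)$ with $q$ holomorphic, so that $|\psi|=|q|\sech^2r$. The
expansion of $q$ in Fourier series shows that $Q(t)=\int_0^\ell|q(x+it)|^2dx$ is a convex function
of $t$. Hence $Q(t)+Q(-t)\geq2Q(0)$, and \eqref{eq:unfold} and \eqref{eq:int} give
$$ \int_SU|\psi|^2=\frac\theta\pi\int_\R\sigma(|r|)\sech^3r\;Q(t(r))\,dr\geq\frac\theta4Q(0)~. $$
By \eqref{eq:psinn}, $Q(0)\geq\int_\gamma(U-U_{xx})^2\geq\int_\gamma(U^2+2U_x^2)$. So
$\int_SU|\psi|^2\geq(N+2N_1)/4$, and \eqref{eq:i5} becomes
$$ \int_S\psi(\nabla U,\nabla U)\leq N/2~. $$
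Inserting this in \eqref{eq:i4}, and then using \eqref{eq:i3}, we obtain
$$ 3R\leq4\int_SU|\nabla U|^2+N=3N-4\int_SU^3~. \qedhere $$
\end{proof}

\begin{lemma}\label{lm:cube}
$\displaystyle \int_SU^3\geq\left(\frac34-\frac{\pi^2}{16}\right)\frac{E^2}{L}$.
\end{lemma}

\begin{proof}
Let $\Ub(r)$ be the mean over $x$ of the lift of $U$ to $\cA$, so that $\Ub(0)=E/L$.
By \eqref{eq:jump}, $\Delta U\leq2U$ in the sense of distributions. It follows that, on $(0,\infty)$,
the function $v=\Ub-\Ub(0)\sigma$ satisfies $(v'\cosh r)'\leq2v\cosh r$. So $v$ has no negative
local minimum. Since $v(0)=0$ and $\liminf_\infty v\geq0$, we conclude that $v\geq0$. The same
argument applies for $r<0$, and thus $\Ub(r)\geq(E/L)\sigma(|r|)$ for all $r$. By \eqref{eq:unfold}
and the Cauchy-Schwarz inequality in $x$,
$$ \int_SU^3\geq\frac L\pi\int_\R\sigma(|r|)\Ub(r)^2\cosh r\,dr\geq
\frac{2E^2}{\pi L}\int_0^\infty\sigma^3\cosh r\,dr~. $$
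To compute the last integral, one checks from \eqref{eq:sigma} that
$$ \left((2\sigma^2\sigma'-\sigma'^3)\cosh r+2\sigma\sigma'\sech r\right)'
=4\sigma^3\cosh r+4\sigma\sech^3r~. $$
The function being differentiated is equal to $\pi^3/8-2\pi$ at $0$, and it tends to $0$ at infinity.
With \eqref{eq:int}, this gives $4\int_0^\infty\sigma^3\cosh r\,dr=3\pi/2-\pi^3/8$.
\end{proof}

\section{Proof of Theorems \ref{tm:main} and \ref{tm:length}}

We assume in this section that $Z\in\cP_0(S)$, so that $0<U\leq1$.

\subsection{The upper bound on $V_R$}

By Lemma \ref{lm:diff} and the discussion following it, Theorem \ref{tm:main} is a consequence of
the next statement, since $(1+0.49)/4=0.3725$.

\begin{prop}\label{pr:main}
$D\geq0.49\,L$.
\end{prop}

\begin{proof}
Let $s=3/10$. Choose the coordinate $y$ on $F$ so that the circle $y=\pm\theta/2$ is glued to the
side $\pm n$ of $\gamma$. Define
$$ X=s\nabla U\ \text{ on }S'~,\qquad X=s(Y(x)-y)\dr_y\ \text{ on }F~. $$
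By \eqref{eq:jump}, the normal component of $X$ is continuous across $\dr F$. The function $\rho$ of
Lemma \ref{lm:dual} is equal to $1-2sU$ on $S'$ and to $s$ on $F$, so it is positive. That lemma gives
\begin{equation}\label{eq:start}
D\geq-Ls\log s-s^2R-\int_S\left((1-2sU)\log(1-2sU)+s^2|\nabla U|^2\right)~.
\end{equation}
For $t\in[0,1)$ we have
$$ -(1-t)\log(1-t)=t-\frac{t^2}2-\eta(t)~,\qquad\text{where}\quad
\eta(t)=\sum_{k\geq3}\frac{t^k}{k(k-1)}~. $$
Since $U\leq1$, we have $\eta(2sU)\leq\eta(2s)U^3$. So \eqref{eq:start}, \eqref{eq:i1} and
\eqref{eq:i2} show that
$$ D\geq s(1-\log s)L-s^2E-s^2R-\eta(2s)\int_SU^3~. $$
We now apply Lemma \ref{lm:R}, and the inequality $N\leq E$, which also follows from $U\leq1$:
$$ D\geq s(1-\log s)L-2s^2E+\kappa\int_SU^3~,\qquad
\kappa=\frac43s^2-\eta(2s)=\frac25\log\frac52-\frac3{10}~. $$
The numerical values are
$$ s(1-\log s)>0.66119~,\qquad\kappa>0.06651~,\qquad\frac34-\frac{\pi^2}{16}>0.13314~. $$
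Let $\epsilon=E/L$. This is the mean of $U$ over $\gamma$, so $\epsilon\in(0,1]$.
Lemma \ref{lm:cube} then yields
\begin{equation}\label{eq:final}
D/L\geq0.66119-0.18\,\epsilon+0.00885\,\epsilon^2~.
\end{equation}
The right-hand side decreases on $[0,1]$, and its value at $\epsilon=1$ is $0.49004$.
\end{proof}

\subsection{The lower bound on $V_R$}

Equation \eqref{eq:i1} and Proposition \ref{pr:area} give at once
$$ L=2\int_SU\leq2A=4\pi|\chi(S)|~. $$
Evaluating $J$ at the constant function $\frac12\log(1+L/A)$, we recover from Lemma \ref{lm:min} the
estimate of \cite{Sch,BBB}:
\begin{equation}\label{eq:log}
D\leq A\log(1+L/A)\leq L~.
\end{equation}
So $D\leq A\log3$. These inequalities extend by continuity to all of $\cP_0(S)$. Summing them over the
components of $\dr M$ and applying Lemma \ref{lm:diff} proves Theorem \ref{tm:length}. The last
assertion there uses that $\pi+\frac\pi2\log3<4.87$.

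\section{Proof of Theorem \ref{tm:range}}

The lower bound on the infimum is Theorem \ref{tm:main}. The upper bound rests on the following lemma.

\begin{lemma}\label{lm:model}
If $Z$ corresponds to $(m,\theta\gamma)$, then $D\leq\dfrac{\pi}{\pi+\theta}L$.
\end{lemma}

\begin{proof}
Let $a=\pi/(\pi+\theta)$. On the annulus $\{x\in\R/\ell{\mathbb Z},\ |y|<(\pi+\theta)/2\}$ consider
the two metrics $e^{2\phi_j}(dx^2+dy^2)$, $j=0,1$, where
$$ \phi_0=\log\frac a{\cos ay}~,\qquad\phi_1=-\log\cos\big(\max(0,|y|-\theta/2)\big)~. $$
The first is the complete hyperbolic metric. The second is made of the cylinder $F$ and of two
hyperbolic funnels. Let $w=\phi_1-\phi_0$. On the funnels, $w$ is a function of the distance to $F$.
Transplant $w$ to $Z$, by the same formula on $F$ and as the same function of the distance to $F$ on $S'$.

Up to a set of measure zero, normal coordinates along $\dr S'$ identify $S'$ isometrically with a
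subset of the two funnels. The integrands of $J$ are non-negative, so $J(w)$ is at most the
corresponding integral over the whole annulus.

To compute this integral, note that $e^{2\phi_0}=\phi_0''=\phi_0'^2+a^2$ everywhere, and that
$e^{2\phi_1}=\phi_1''=\phi_1'^2+1$ on the funnels. Let $b=2w\phi_1'-2w'$. With respect to $dx\,dy$,
the integrand is
\begin{align*}
w'^2+(2w-1)e^{2\phi_1}+e^{2\phi_0}&=b'+1-a^2&&\text{on the funnels},\\
w'^2+e^{2\phi_0}&=b'-a^2&&\text{on }F~.
\end{align*}
The function $b$ is continuous. It tends to $0$ at both ends, since
$e^w=\sin(a\delta)/(a\sin\delta)$ there, with $\delta=(\pi+\theta)/2-|y|$. The integral is therefore
$\ell(\pi-a^2(\pi+\theta))=aL$, and Lemma \ref{lm:min} concludes the proof.
\end{proof}

Let $\gamma_+,\gamma_-$ be two simple closed curves which together fill $S$, and let
$\theta\in(0,\pi)$. By a theorem of Bonahon and Otal \cite{BO}, there is a quasifuchsian manifold
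$M_\theta$ whose bending laminations are $\theta\gamma_+$ and $\theta\gamma_-$. Lemmas \ref{lm:diff}
and \ref{lm:model} show that
$$ V_C(M_\theta)-V_R(M_\theta)\leq\frac14\left(1+\frac\pi{\pi+\theta}\right)L(M_\theta)~. $$
The coefficient tends to $3/8$ as $\theta\to\pi$, so the infimum is at most $3/8$.

The supremum is at most $1/2$ by \eqref{eq:log}, as already shown in \cite{BBB}. Conversely,
Lemma \ref{lm:min} gives $D\geq\int_Fe^{-2u}\geq e^{-2\max u}L$, and this inequality extends by
continuity to all projective structures. When $M$ converges to a Fuchsian manifold, $u\to0$
uniformly on both boundary components. By Lemma \ref{lm:diff} the ratio $(V_C-V_R)/L$ then tends
to $1/2$. This completes the proof of Theorem \ref{tm:range}.

\begin{remark}\label{rk:gap}
The conjectured inequality $V_R\leq V_C-\frac38L$ would follow from $D\geq L/2$ on $\cP_0(S)$.
By \eqref{eq:final} this holds whenever the mean of $U$ over $\gamma$ is at most $0.93$.
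The expected extremal configuration is the annulus of Lemma \ref{lm:model} with $\theta=\pi$, for
which $\Omega$ is a slit plane and $U=\sigma$. There Proposition \ref{pr:area} is an equality along
$\gamma$, and Lemmas \ref{lm:R} and \ref{lm:cube} are equalities too. The loss occurs in the proof of
Proposition \ref{pr:main}, mainly because our vector field is linear in $y$ on $F$, while the optimal
one is $-\frac12\tan(y/2)\dr_y$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BO} F.~Bonahon and J.-P.~Otal. Laminations mesur\'ees de plissage des vari\'et\'es
hyperboliques de dimension 3. {\em Ann. of Math.} 160 (2004), 1013--1055.

\bibitem{Br} M.~Bridgeman. Average bending of convex pleated planes in hyperbolic three-space.
{\em Invent. Math.} 132 (1998), 381--391.

\bibitem{BBB} M.~Bridgeman, J.~Brock and K.~Bromberg. Schwarzian derivatives, projective structures,
and the Weil-Petersson gradient flow for renormalized volume. {\em Duke Math. J.} 168 (2019), 867--896.

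\bibitem{BB1} M.~Bridgeman and K.~Bromberg. A bound on the $L^2$-norm of a projective structure by the
length of the bending lamination. arXiv:2201.08926.

\bibitem{BB2} M.~Bridgeman and K.~Bromberg. Epstein surfaces, $W$-volume, and the Osgood-Stowe
differential. arXiv:2402.15065.

\bibitem{BC} M.~Bridgeman and R.~D.~Canary. Renormalized volume and the volume of the convex core.
{\em Ann. Inst. Fourier} 67 (2017), 2083--2098.

\bibitem{Du} D.~Dumas. Complex projective structures. In {\em Handbook of Teichm\"uller theory, Vol.~II},
Eur. Math. Soc., 2009, 455--508.

\bibitem{KT} Y.~Kamishima and S.~P.~Tan. Deformation spaces on geometric structures. In {\em Aspects of
low-dimensional manifolds}, Adv. Stud. Pure Math. 20, Kinokuniya, 1992, 263--299.

\bibitem{KS} K.~Krasnov and J.-M.~Schlenker. On the renormalized volume of hyperbolic 3-manifolds.
{\em Comm. Math. Phys.} 279 (2008), 637--668.

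\bibitem{KP} R.~S.~Kulkarni and U.~Pinkall. A canonical metric for M\"obius structures and its
applications. {\em Math. Z.} 216 (1994), 89--129.

\bibitem{Ri} G.~Riera. A formula for the Weil-Petersson product of quadratic differentials.
{\em J. Anal. Math.} 95 (2005), 105--120.

\bibitem{Sch} J.-M.~Schlenker. The renormalized volume and the volume of the convex core of
quasifuchsian manifolds. {\em Math. Res. Lett.} 20 (2013), 773--786. Revised version: arXiv:1109.6663.

\bibitem{Wo} S.~A.~Wolpert. Behavior of geodesic-length functions on Teichm\"uller space.
{\em J. Differential Geom.} 79 (2008), 277--334.

\end{thebibliography}

\end{document}
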